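\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\Sig}{\Sigma_{\mathrm{top}}^m(G;\ZZ)}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ch}{\mathrm{C}}
\newcommand{\VR}[1]{\operatorname{VR}_{#1}(G)}
\DeclareMathOperator{\mesh}{mesh}

\title{Geometric invariants of locally compact groups:\\
a short proof of the theorem on abelian quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
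Bux, Hartmann and Quintanilha showed that a closed normal subgroup with abelian
quotient in a locally compact group is of type $\CP_m$ if all characters
vanishing on it lie in the homological invariant $\Sigma^m$. We give a short
proof. It rests on a single proposition about functions that are locally close
to characters. Applied to one character, the proposition shows that $\Sigma^m$
is open away from zero. Applied to a sphere of characters, it gives the theorem.
The criteria in terms of finitely modeled chain endomorphisms are not needed,
and we recover them from the same construction.
\end{abstract}

\tableofcontents

\section{Introduction}

The compactness property $\CP_m$ of Abels--Tiemeyer \cite{AT} extends type
$\FP_m$ from discrete groups to locally compact groups. Its directional
refinement is the set $\Sig$ of characters, that is, of continuous homomorphisms
$G\to\RR$, defined by Bux--Hartmann--Quintanilha \cite{BHQ}. Throughout, $G$ is
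a locally compact Hausdorff group, $m\ge1$, and $S(G,N)$ is the set of
characters that vanish on a subgroup $N$.

The theory in \cite{BHQ} culminates in the following result
\cite[Theorem~11.2]{BHQ}. The purpose of this note is to simplify its proof.

\begin{thma}\label{thma:kernel}
Let $N$ be a closed normal subgroup of $G$ such that $G/N$ is abelian. If
$S(G,N)\subseteq\Sig$, then $N$ is of type $\CP_m$.
\end{thma}

The discrete case is due to Bieri--Renz \cite[Theorem~5.1]{BR}. We prove
Theorem~\ref{thma:kernel} in Section~\ref{sec:kernel}. On the way we obtain the
stability theorem \cite[Theorem~9.3]{BHQ}.

\begin{thma}\label{thma:open}
If $\Sig$ is nonempty, then it is a cone containing $0$, and
$\Sig\setminus\{0\}$ is open in the compact-open topology.
\end{thma}

This is part of Theorem~\ref{thm:open}.

The original argument first develops a calculus of shapes of chains. It then
builds equivariant chain endomorphisms from open covers of spaces of chains,
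once for type $\CP_m$ and once for $\Sigma^m$, and combines the two. Next it
shows that the gain in valuation of such an endomorphism is continuous in the
character. Finally it moves a chain towards $N$ by removing its outermost
vertices one at a time.

Here we construct one chain map, by an explicit rule. To fill a cycle, we
\emph{round} its vertices to a locally finite subset of $G$, and then take the
\emph{highest} member of a finite list of fillings of the rounded cycle. The
rule makes sense for an arbitrary height function $f\colon G\to\RR$, and the
distance by which it moves chains is bounded independently of $f$. So it raises
$f$ wherever $f$ resembles, on a ball of fixed radius, one of the characters for
which the lists were made. This is Proposition~\ref{prop:main}. For
Theorem~\ref{thma:open} we let $f$ be a nearby character. For
Theorem~\ref{thma:kernel} we let $f$ be a constant minus the Euclidean norm on
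the quotient. The only outside result we use is the structure theorem for
compactly generated locally compact abelian groups.

The criteria of \cite[Section~8]{BHQ} play no part in these proofs. They come
out of the same rule when each list has a single member.

\begin{thma}\label{thma:crit}
Let $G$ be of type $\CP_m$. There is $l\ge0$ such that, for every $k\ge l$ and
every nonzero character $\chi$, the following are equivalent:
\begin{enumerate}
\item $\chi\in\Sig$;
\item there is a finitely modeled $\ZZ G$-chain endomorphism of
$\Ch_*(\VR k)^{(m)}$ that extends the identity on $\ZZ$ and raises the
$\chi$-valuation of all chains by at least some fixed $\varepsilon>0$.
\end{enumerate}
\end{thma}

This contains both $\Sigma^m$-criteria from the introduction of \cite{BHQ}; see
\cite{Har} for discrete groups. It is proved in Section~\ref{sec:crit}, together
with the criterion for type $\CP_m$. The comparisons with the homotopical and
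classical invariants and the theorem on kernels of type $\CP_m$
\cite[Sections~6, 7 and~10]{BHQ} do not depend on this machinery, and we do not
revisit them.

Several ingredients come from earlier work. Valuation-raising endomorphisms,
their iteration, and the comparison of large spheres with hyperplanes all appear
in \cite{BR} and \cite{BHQ}. Selecting a non-equivariant map from equivariant
finite lists, in order to push towards a point, is the method of finitary maps
and finite volleys that Bieri--Geoghegan \cite{BG03,BG17} developed for discrete
groups. That bounded geometry and homogeneity make fillings uniform is familiar
in coarse topology; compare \cite{KK} and \cite[Section~2]{HT}. The bounded
geometry of $G$ is recorded in \cite[Section~4]{BHQ}. The homotopical versions
of Theorems~\ref{thma:kernel} and~\ref{thma:open} are proved in \cite{BHQ2},
whose authors point out that their two proofs have a similar structure. What we
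add is the use of rounding in place of shapes and spaces of chains, and the
reduction of both theorems to one statement that is uniform in $f$.

\section{Chains, heights and rounding}

This section fixes notation and records two elementary lemmas.

Let $\Ch_q=\ZZ[G^{q+1}]$, with the usual boundary $\partial$ and the
augmentation to $\Ch_{-1}=\ZZ$, and let $\Ch^{(m)}$ be the $m$-skeleton. We
write $c^{(0)}$ for the set of vertices of a chain $c$. A \emph{cycle} always
means a reduced cycle of degree $0,\dots,m-1$, and a \emph{filling} of $z$ is a
chain with boundary $z$. Prepending a vertex $g$ to each simplex of a cycle $z$
gives a filling, the cone $g*z$. Chain maps extend the identity on $\ZZ$. They
need not be equivariant.

For a compact set $D\subseteq G$, call a chain \emph{$D$-small} if
$g_i^{-1}g_j\in D$ for each of its simplices $(g_0,\dots,g_q)$ and all $i,j$.

\begin{dfn}[\cite{AT,BHQ}]
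A subset $X\subseteq G$ is \emph{of type $\FP_m$} if for each compact $D$ there
is a compact $D'$ such that every $D$-small cycle with vertices in $X$ has a
$D'$-small filling with vertices in $X$. The group $G$ is \emph{of type $\CP_m$}
if this holds for $X=G$. A character $\chi$ belongs to $\Sig$ if it holds for
$G_\chi=\{\chi\ge0\}$.
\end{dfn}

A closed subgroup $N$ meets compact sets in compact sets, so $N$ is of type
$\CP_m$ exactly when it is of type $\FP_m$ as a subset of $G$.

If $\chi\in\Sig$, the condition in degree $0$ puts $G_\chi$ inside a compactly
generated subgroup, and this subgroup is $G=G_\chi\cup G_\chi^{-1}$. We may
therefore assume from now on that $G$ is generated by a compact symmetric
neighborhood $B$ of $1$. Let $d$ be the left-invariant word metric. The balls
$B^r$ are compact, and each compact set lies in one of them. Hence smallness can
be measured by $\mesh c$, the largest diameter of a simplex of $c$, with
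$\mesh0=0$. The chains of mesh at most $k$ form the Vietoris--Rips chain complex
$\Ch_*(\VR k)$.

For a function $f\colon G\to\RR$ and a chain $c$, put
\[
 f(c)=\min\{f(g)\mid g\in c^{(0)}\},\qquad f(0)=+\infty .
\]
For a character this is the usual valuation. A \emph{height function} is a
$1$-Lipschitz function $(G,d)\to\RR$. Characters carry the norm
$\|\chi\|=\max_B|\chi|$. Since $|\chi|\le r\|\chi\|$ on $B^r$, this norm induces
the compact-open topology, and characters of norm at most $1$ are height
functions.

\begin{dfn}
A \emph{filling bound} for $f\colon G\to\RR$ is a nondecreasing function
$\lambda\colon\NN\to\NN$, with $\lambda(k)\ge k$, such that every cycle $z$ with
$\mesh z\le k$ and $f(z)\ge0$ has a filling $c$ with $\mesh c\le\lambda(k)$ and
$f(c)\ge-\lambda(k)$.
\end{dfn}

Suppose $\lambda$ is a filling bound for a character $\chi$. By translating a
lowest vertex to $1$, we see that \emph{every} cycle $z$ of mesh at most $k$ has
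a filling $c$ with
\begin{equation}\label{eq:char}
 \mesh c\le\lambda(k),\qquad \chi(c)\ge\chi(z)-\lambda(k).
\end{equation}

\begin{lem}\label{lem:retract}
Let $f$ have a filling bound, and let $X\subseteq\{f\ge0\}$. If each set
$\{f\ge-s\}$ lies within bounded distance of $X$, then $X$ is of type $\FP_m$.
In particular, a character lies in $\Sig$ if and only if it has a filling bound.
\end{lem}

\begin{proof}
Given $k$, choose a retraction of $\{f\ge-\lambda(k)\}$ onto $X$ that moves
points by at most some $r$. Apply it to the vertices of the fillings provided by
$\lambda$. Then each cycle in $X$ of mesh at most $k$ has a filling in $X$ of
mesh at most $\lambda(k)+2r$.

For a character $\chi$, take $X=G_\chi$. If $\chi=0$, then $X=G$. Otherwise
right multiplication by an element $t$ with $\chi(t)\ge s$ moves $\{\chi\ge-s\}$
into $X$, by the distance $d(1,t)$. The other implication is immediate from the
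definitions.
\end{proof}

A set of $q$-chains is \emph{bounded} if, for some $r$, each member is a sum of
at most $r$ terms $\pm\sigma$, where the simplices $\sigma$ have their vertices
in $B^r$.

\begin{lem}[Rounding]\label{lem:round}
There are a map $p\colon G\to G$ with $d(g,pg)\le1$, which we apply to chains
vertex by vertex, and homomorphisms $P\colon\Ch_q\to\Ch_{q+1}$, such that:
\begin{enumerate}
\item $\partial Pz=z-pz$ for each cycle $z$;
\item $pz$ and $Pz$ have mesh at most $\mesh z+2$ and vertices in
$z^{(0)}\cup p(z^{(0)})$;
\item $P$ takes bounded sets to bounded sets, and $p$ takes bounded sets to
\emph{finite} sets.
\end{enumerate}
\end{lem}

\begin{proof}
Each sphere $\{g\mid d(1,g)=r\}$ is relatively compact, so it is covered by
finitely many translates $xB$. Let $p$ send each of its points to the center $x$
of one of these translates containing it. Then every $p(B^r)$ is finite. Let $P$
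be the prism operator
\[
 P(g_0,\dots,g_q)=\sum_{i=0}^q(-1)^i(pg_0,\dots,pg_i,g_i,\dots,g_q).
\]
Claim 1 is the standard identity $\partial P+P\partial=\id-p$. Claims 2 and 3
can be read off from the formula and the finiteness of $p(B^r)$.
\end{proof}

\section{A local criterion for filling bounds}\label{sec:main}

In this section we prove the proposition behind Theorems~\ref{thma:kernel}
and~\ref{thma:open}. We begin with the usual iteration argument, keeping track
of its constants.

Let $l\in\NN$ and let $\rho\colon\NN\to\NN$ be nondecreasing. A chain map
$\varphi\colon\Ch^{(m)}\to\Ch^{(m)}$ has \emph{control $(l,\rho)$} if all its
values have mesh at most $l$, and $(\varphi\sigma)^{(0)}\subseteq gB^{\rho(k)}$
for each simplex $\sigma$ of mesh at most $k$ with first vertex $g$.

Such a map is homotopic to the identity. Indeed, put $\eta=0$ on $\Ch_{-1}$ and
\[
 \eta\sigma=g*(\sigma-\varphi\sigma-\eta\partial\sigma)
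\]
in degrees $0,\dots,m-1$. By induction the chain in parentheses is a cycle, so
$\partial\eta+\eta\partial=\id-\varphi$. Also by induction, each vertex of
$\eta\sigma$ is a vertex of $\sigma$ or of $\varphi\tau$ for a face
$\tau\le\sigma$. It therefore lies within $r(k):=k+\rho(k)$ of $g$. Thus, for
each height function $f$ and each chain $c$ of mesh at most $k$ in the relevant
degrees,
\begin{equation}\label{eq:eta}
 f(\varphi c)\ge f(c)-r(k),\qquad f(\eta c)\ge f(c)-r(k),\qquad
 \mesh\eta c\le2r(k).
\end{equation}

\begin{lem}\label{lem:iterate}
Let $f$ be a height function and let $\varphi$ have control $(l,\rho)$. Suppose
that $f(\varphi\sigma)\ge f(\sigma)+1$ for each simplex $\sigma$ of $\Ch^{(m)}$
that has mesh at most $l$ and all vertices in $\{f\le0\}$. Then $f$ has a
filling bound that depends only on $(l,\rho)$.
\end{lem}

\begin{proof}
Let $k\ge l$ and $r=r(k)$. If a simplex $\sigma$ of mesh at most $l$ has a
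vertex of positive height, then $\varphi\sigma$ lies within $r$ of that vertex,
so $f(\varphi\sigma)\ge-r$. Together with the hypothesis, this gives
\begin{equation}\label{eq:gain}
 f(\varphi c)\ge\min\{f(c)+1,\,-r\}\qquad\text{whenever }\mesh c\le l .
\end{equation}
Let $z$ be a cycle with $\mesh z\le k$ and $f(z)\ge0$, and put $b=1*z$. By
\eqref{eq:eta} we have $f(\varphi z)\ge-r$. All values of $\varphi$ have mesh at
most $l$, so \eqref{eq:gain} yields $f(\varphi^jz)\ge-r$ for all $j$, and
$f(\varphi^nb)\ge-r$ for some $n\ge1$. The chain
\[
 c=\varphi^nb+\sum_{j=0}^{n-1}\eta\varphi^jz
\]
has boundary $\varphi^nz+\sum_j(\varphi^jz-\varphi^{j+1}z)=z$. By \eqref{eq:eta}
it satisfies $\mesh c\le2r$ and $f(c)\ge-2r$. So $k\mapsto2r(\max\{k,l\})$ is a
filling bound.
\end{proof}

\begin{prop}\label{prop:main}
Let $K$ be a nonempty compact set of nonzero characters with a common filling
bound. Then there is an integer $R\ge1$ such that the height functions $f$ with
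the following property have a common filling bound: for each $g$ with
$f(g)\le0$, there is $\chi\in K$ with
\begin{equation}\label{eq:close}
 |f(gx)-f(g)-\chi(x)|\le1\qquad\text{for all }x\in B^R .
\end{equation}
\end{prop}

\begin{proof}
Let $\lambda$ be the common filling bound of $K$, and set
\[
 k_0=0,\qquad k_q=\lambda(k_{q-1}+2),\qquad l=k_m,\qquad h_q=1+(m-q)(l+4).
\]

\emph{Step 1: finite lists.} The open sets $\{\chi\mid\chi(t)>h_0+1\}$, for
$t\in G$, cover $K$. So there is a finite set $T\subseteq G$ with
\begin{equation}\label{eq:T}
 \max_{t\in T}\chi(t)\ge h_0+1\qquad\text{for all }\chi\in K .
\end{equation}
Let $1\le q\le m$, and let $y\ne0$ be a $(q-1)$-cycle of mesh at most
$k_{q-1}+2$. As $c$ runs over its fillings of mesh at most $k_q$, the open sets
$\{\chi\mid\chi(c)>\chi(y)-l-1\}$ cover $K$, by \eqref{eq:char}. So there is a
finite set $F(y)$ of such fillings with
\begin{equation}\label{eq:F}
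 \max_{c\in F(y)}\chi(c)\ge\chi(y)-l-1\qquad\text{for all }\chi\in K .
\end{equation}
Put $F(0)=\{0\}$.

\emph{Step 2: the chain map.} Let $f$ be any height function. We define
$\varphi=\varphi_f$ by induction on $q$, with values of mesh at most $k_q$ in
degree $q$. Put $\varphi(g)=gt$, where $t\in T$ maximizes $f(gt)$. For a
$q$-simplex $\sigma$ with first vertex $g$ and $q\ge1$, consider the cycle
$z=g^{-1}\varphi\partial\sigma$ and put
\begin{equation}\label{eq:phi}
 \varphi\sigma=g\,(Pz+c),\qquad\text{where $c\in F(pz)$ maximizes $f(gc)$.}
\end{equation}
By Lemma~\ref{lem:round}, the list $F(pz)$ is defined, the mesh of
$\varphi\sigma$ is at most $k_q$, and
$\partial\varphi\sigma=g(z-pz+pz)=\varphi\partial\sigma$.

\emph{Step 3: control independent of $f$.} Fix $k$. We claim that the chains
$g^{-1}\varphi_f\sigma$ form a bounded set, as $f$ runs over all height
functions and $\sigma=(g,\dots)$ over all $q$-simplices of mesh at most $k$. For
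$q=0$ they lie in $T$. For $q\ge1$, the cycle $z$ is a signed sum of $q+1$
chains from the bounded set in degree $q-1$, each translated by an element of
$B^k$. So the cycles $z$ form a bounded set. By Lemma~\ref{lem:round}, the
chains $Pz$ form a bounded set too, and only finitely many cycles $pz$ occur.
Hence only finitely many chains $c$ occur in \eqref{eq:phi}, and the claim
follows.

Thus all the maps $\varphi_f$ have one control $(l,\rho)$. Now take $k=l$, and
choose $R\ge1$ such that $B^R$ contains $T$, the vertices of the finitely many
cycles $pz$ that occur for $q=1,\dots,m$, and the vertices of all members of
their lists $F(pz)$. This $R$ does not depend on $f$.

\emph{Step 4: the gain.} Suppose that $f$ has the property in the statement. Let
$\sigma=(g,\dots)$ be a $q$-simplex of mesh at most $l$ with all vertices in
$\{f\le0\}$. We show by induction on $q$ that
\[
 f(\varphi\sigma)\ge f(\sigma)+h_q .
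\]
Choose $\chi\in K$ satisfying \eqref{eq:close} at $g$. For $q=0$, combine
\eqref{eq:close} with \eqref{eq:T}. For $q\ge1$, the vertices of $g\cdot Pz$ and
$g\cdot pz$ lie within $1$ of vertices of $gz$, so both chains have height at
least $f(gz)-1$. Using \eqref{eq:close}, then \eqref{eq:F}, then
\eqref{eq:close} again, we get
\begin{align*}
 f(gc)&\ge f(g)+\max_{c'\in F(pz)}\chi(c')-1\\
      &\ge f(g)+\chi(pz)-l-2\\
      &\ge f(g\cdot pz)-l-3\ \ge\ f(gz)-l-4 .
\end{align*}
By induction $f(gz)=f(\varphi\partial\sigma)\ge f(\sigma)+h_{q-1}$. Therefore
$f(\varphi\sigma)\ge f(\sigma)+h_{q-1}-l-4=f(\sigma)+h_q$.

Since $h_q\ge1$ for $q\le m$, Lemma~\ref{lem:iterate} provides a filling bound
for $f$ that depends only on $(l,\rho)$.
\end{proof}

\section{Stability under perturbation}

The first application of Proposition~\ref{prop:main} gives
Theorem~\ref{thma:open}, with uniform bounds.

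\begin{thm}\label{thm:open}
Suppose $\Sig\ne\emptyset$. Then $\Sig$ is a cone containing $0$, and
$\Sig\setminus\{0\}$ is open. Moreover, every compact set of nonzero characters
in $\Sig$ of norm at most $1$ has a common filling bound.
\end{thm}

\begin{proof}
Positive rescaling does not change $G_\chi$. By \eqref{eq:char}, a filling bound
for any character is also one for $0$. So $\Sig$ is a cone containing $0$.

Let $\chi\in\Sig$ be nonzero, and let $R$ be given by
Proposition~\ref{prop:main} for $K=\{\chi\}$. A character $\psi$ with
$\|\psi\|\le1$ and $\|\psi-\chi\|\le1/R$ is a height function that satisfies
\eqref{eq:close} at every $g$. So these characters have a common filling bound,
and they lie in $\Sig$ by Lemma~\ref{lem:retract}. Openness follows, because we
may rescale $\chi$ to have norm less than $1$. For the last claim, cover the
compact set by finitely many of these neighborhoods in the unit ball, and take
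the maximum of their filling bounds.
\end{proof}

\section{Normal subgroups with abelian quotient}\label{sec:kernel}

The second application of Proposition~\ref{prop:main} gives the main theorem.

\begin{proof}[Proof of Theorem~\ref{thma:kernel}]
We have $0\in S(G,N)\subseteq\Sig$, so $G$ is compactly generated. Every
compactly generated locally compact Hausdorff abelian group is isomorphic to
$\RR^a\times\ZZ^b\times M$ with $M$ compact \cite[Theorem~24]{Mor}. Apply this
to $G/N$ and forget $M$. We obtain a continuous homomorphism
$\pi\colon G\to\RR^n$, with $n=a+b$, that vanishes on $N$ and whose image spans
$\RR^n$. Rescale $\pi$ so that the Euclidean norm $|\pi|$ is at most $1$ on $B$.

Each set $\{|\pi|\le s\}$ is the preimage of a compact subset of $G/N$. The
image of $B$ is a generating neighborhood of the identity in $G/N$, so this
preimage is contained in some $NB^r$. Thus it lies within bounded distance of
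$N$. By Lemma~\ref{lem:retract}, it suffices to find $A\ge0$ such that the
height function $f=A-|\pi|$ has a filling bound.

If $n=0$, take $A=0$. Otherwise consider the characters
$\chi_u=-\langle u,\pi(\cdot)\rangle$ for unit vectors $u\in\RR^n$. They form a
compact set $K\subseteq S(G,N)\setminus\{0\}$ and have norm at most $1$. By
Theorem~\ref{thm:open} they have a common filling bound. Let $R$ be given by
Proposition~\ref{prop:main} for $K$, and put $A=R^2$.

Suppose $f(g)\le0$ and $x\in B^R$. Write $w=\pi(g)$, $u=w/|w|$ and $y=\pi(x)$,
so that $|w|\ge R^2$ and $|y|\le R$. Then
\[
 |w|+\langle u,y\rangle\ \le\ |w+y|\ \le\ \frac{|w|^2+|w+y|^2}{2|w|}
 \ =\ |w|+\langle u,y\rangle+\frac{|y|^2}{2|w|}.
\]
Hence $|f(gx)-f(g)-\chi_u(x)|\le1/2$. By Proposition~\ref{prop:main}, the
function $f$ has a filling bound.
\end{proof}

\section{Criteria by finitely modeled endomorphisms}\label{sec:crit}

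The proofs of Theorems~\ref{thma:kernel} and~\ref{thma:open} are complete. In
this last section we derive Theorem~\ref{thma:crit} from the equivariant case of
the construction.

We recall the terms from \cite[Section~8]{BHQ}. A \emph{shape} is a chain $S$ on
formal vertices. A chain \emph{has shape $S$} if it results from substituting
elements of $G$, not necessarily distinct, for these vertices. Two vertices of a
chain are adjacent if they occur in a common simplex, and this defines connected
components. A shape $S$ is \emph{nondegenerate} if no simplex repeats a vertex.
It is \emph{centric} if vertices of $\partial S$ that are adjacent in $S$ are
adjacent in $\partial S$. By the \emph{pieces} of a cycle we mean its connected
components in positive degree, and the cycle itself in degree $0$. Pieces are
cycles.

An equivariant chain map $\varphi$ on $\Ch_*(\VR k)^{(m)}$ is \emph{finitely
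modeled} if $\varphi(1)$ is a vertex and the following hold as $\sigma$ runs
over the simplices $(1,g_1,\dots,g_q)$ of mesh at most $k$, with $1\le q\le m$:
\begin{itemize}
\item[(a)] the sets
$(\varphi\sigma)^{(0)}\setminus(\varphi\partial\sigma)^{(0)}$ lie in one finite
set;
\item[(b)] $\varphi\sigma$ is a sum of fillings of the pieces of
$\varphi\partial\sigma$, one for each piece, and these fillings have shapes from
one finite list of connected nondegenerate shapes, which are centric if $q\ge2$.
\end{itemize}
Here (a) is the $G$-finiteness condition of \cite{BHQ}, spelled out as it is
used in \cite[Lemma~9.1]{BHQ}. By induction on $q$, it implies that
$\varphi\sigma$ stays within a uniformly bounded distance of $\sigma$.

\begin{lem}\label{lem:equiv}
Let $\lambda\colon\NN\to\NN$ be nondecreasing with $\lambda(k)\ge k$, and define
$l$ from $\lambda$ as in the proof of Proposition~\ref{prop:main}. Let $t\in G$.
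For each cycle $y$, let $c_y$ be a filling of mesh at most $\lambda(\mesh y)$,
with $c_0=0$. Define
\[
 \varphi(g)=gt,\qquad \varphi\sigma=g\sum_j(Pz_j+c_{pz_j}),
\]
where $g$ is the first vertex of $\sigma$ and the $z_j$ are the pieces of
$g^{-1}\varphi\partial\sigma$. Then:
\begin{enumerate}
\item $\varphi$ is an equivariant chain map $\Ch^{(m)}\to\Ch_*(\VR l)^{(m)}$,
and its restriction to each $\Ch_*(\VR k)^{(m)}$ is finitely modeled;
\item if $\|\chi\|\le1$, $\delta\ge0$, and $\chi(c_y)\ge\chi(y)-\delta$ whenever
$\mesh y\le l$, then $\chi(\varphi c)\ge\chi(c)+\chi(t)-m(\delta+1)$ for all
chains $c$.
\end{enumerate}
\end{lem}

\begin{proof}
Equivariance follows from the formula by induction. So does claim 2, since each
degree loses at most $1$ by rounding and at most $\delta$ by filling. Steps 2
and 3 above apply to each piece. They show that $\varphi$ is a chain map with
values of mesh at most $l$. They also show, for fixed $k$, that the pieces $z_j$
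and their fillings $Pz_j+c_{pz_j}$ form bounded sets, and that only finitely
many $pz_j$ occur. The new vertices lie in the sets $p(z_j^{(0)})$ and
$c_{pz_j}^{(0)}$, which gives (a).

Condition (b) follows from boundedness. Given a $q$-chain
$\sum_{i=1}^r\pm\sigma_i$, use $r(q+1)$ distinct formal vertices for its
simplices, and let $x_i$ be the first one of $\sigma_i$. Take one more vertex
$x_0$. For each $i$, add the difference
$(x_0,x_i,u_2,\dots,u_q)-(x_0,u_1',\dots,u_q')$, with fresh vertices $u_j,u'_j$,
and substitute so that its two terms cancel. The resulting shape is connected
and nondegenerate, and it depends only on $q$, $r$ and the signs. Two of its
simplices share at most one vertex. So for $q\ge2$ no faces cancel in its
boundary, and it is centric.
\end{proof}

The next statement is the criterion of \cite[Theorem~8.4]{BHQ}. We take the maps
for the various $k$ to be restrictions of a single map, which is how they are
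used in the proof there.

\begin{thm}\label{thm:mu}
A compactly generated group $G$ is of type $\CP_m$ if and only if, for some
$l_0$, there is an equivariant chain map
$\mu\colon\Ch^{(m)}\to\Ch_*(\VR{l_0})^{(m)}$ whose restriction to each
$\Ch_*(\VR k)^{(m)}$ is finitely modeled.
\end{thm}

\begin{proof}
If $G$ is of type $\CP_m$, apply Lemma~\ref{lem:equiv} with $t=1$ and a filling
bound for the zero character. Conversely, such a map $\mu$ has some control
$(l_0,\rho)$, by (a). The hypothesis of Lemma~\ref{lem:iterate} is vacuous for
the constant function $f=1$. So this function has a filling bound, which means
that $G$ is of type $\CP_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thma:crit}]
Fix $\mu$ as in Theorem~\ref{thm:mu}, and let $\eta$ and $r$ be the homotopy and
the function attached to $\mu$ in \eqref{eq:eta}. Put $\lambda(k)=l_0+2r(k)$,
and let $l\ge l_0$ be as in Lemma~\ref{lem:equiv}. This number does not depend
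on $\chi$. We may assume $\|\chi\|=1$.

Assume condition 1, and let $\lambda_\chi$ be a filling bound for $\chi$. For
each cycle $y\ne0$, use $\lambda_\chi$ to choose a filling $b$ as in
\eqref{eq:char}, with $k=\mesh y$. Put $c_y=\mu b+\eta y$. This is a filling of
$y$ of mesh at most $\lambda(\mesh y)$. If $\mesh y\le l$, then \eqref{eq:eta}
gives $\chi(c_y)\ge\chi(y)-\delta$, where
$\delta=\lambda_\chi(l)+r(\lambda_\chi(l))$. Choose $t$ with
$\chi(t)>m(\delta+1)$. For each $k\ge l$, the map of Lemma~\ref{lem:equiv}
restricts to an endomorphism as in condition 2.

Now let $\varphi$ be as in condition 2 for some $k\ge l$, and choose $n$ with
$n\varepsilon\ge r(k)+1$. The chain map $\varphi^n\mu$ is defined on all of
$\Ch^{(m)}$, and by (a) it has some control $(k,\rho')$. By \eqref{eq:eta} it
raises $\chi$ by at least $1$ on simplices of mesh at most $k$.
Lemmas~\ref{lem:iterate} and~\ref{lem:retract} give $\chi\in\Sig$.
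\end{proof}

\begin{thebibliography}{BHQ24b}

\bibitem[AT97]{AT}
H.~Abels and A.~Tiemeyer, \emph{Compactness properties of locally compact
groups}, Transform. Groups \textbf{2} (1997), 119--135.

\bibitem[BG03]{BG03}
R.~Bieri and R.~Geoghegan, \emph{Connectivity properties of group actions on
non-positively curved spaces}, Mem. Amer. Math. Soc. \textbf{161} (2003),
no.~765.

\bibitem[BG17]{BG17}
R.~Bieri and R.~Geoghegan, \emph{Higher horospherical limit sets for $G$-modules
over CAT(0) spaces}, arXiv:1712.05480.

\bibitem[BR88]{BR}
R.~Bieri and B.~Renz, \emph{Valuations on free resolutions and higher geometric
invariants of groups}, Comment. Math. Helv. \textbf{63} (1988), 464--497.

\bibitem[BHQ24a]{BHQ}
K.-U.~Bux, E.~Hartmann and J.~P.~Quintanilha, \emph{Geometric invariants of
locally compact groups: the homological perspective}, arXiv:2411.13272.

\bibitem[BHQ24b]{BHQ2}
K.-U.~Bux, E.~Hartmann and J.~P.~Quintanilha, \emph{Geometric invariants of
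locally compact groups: the homotopical perspective}, arXiv:2410.19501.

\bibitem[Har24]{Har}
E.~Hartmann, \emph{Computer-assisted methods in $\Sigma$-theory},
arXiv:2407.09264.

\bibitem[HT26]{HT}
P.~Heim and W.~Thomas, \emph{Quasimorphisms and Poincar\'e duality in
dimension~3}, arXiv:2606.18034.

\bibitem[KK05]{KK}
M.~Kapovich and B.~Kleiner, \emph{Coarse Alexander duality and duality groups},
J. Differential Geom. \textbf{69} (2005), 279--352.

\bibitem[Mor77]{Mor}
S.~A.~Morris, \emph{Pontryagin duality and the structure of locally compact
abelian groups}, London Math. Soc. Lecture Note Ser. \textbf{29}, Cambridge
University Press, 1977.

\end{thebibliography}

\end{document}
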